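\documentclass[prb,preprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}

\begin{document}

\title{A basis for compact Composite Fermion states in the lowest sub-band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Composite fermion (CF) Slater determinants often become linearly dependent when projected to the lowest Landau level. For two species of rotating bosons, Meyer, Liab\o tr\o\ and Viefers proposed an algorithm that detects such dependencies before projection. They checked, for up to 12 particles, that it finds all of them among the compact states of the lowest cyclotron energy sub-band. Later proofs cover only the subclass of simple states. We prove that the algorithm is complete in the lowest sub-band for all particle numbers, all angular momenta and any number of species, and that generalised translation invariance alone suffices. We then replace the algorithm by an explicit rule for selecting a basis, count the basis states, and find the largest angular momentum at which this sub-band has a dependency. We also show that completeness can fail within the second sub-band, contrary to what numerical work had suggested. The results are exact for direct projection in the disk geometry.
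\end{abstract}

\maketitle

\section{Introduction}

Much of our understanding of the fractional quantum Hall effect rests on trial wave functions, from that of Laughlin\cite{laughlin} to Jain's composite fermions (CFs).\cite{jainbook} The CF construction also applies to rapidly rotating Bose gases,\cite{review} including mixtures, where it remains accurate far below the angular momenta of the quantum Hall regime.\cite{msv} There one works mainly with the \emph{compact} states of Jain and Kawamura,\cite{jk} which are translation invariant. A difficulty is that projection to the lowest Landau level does not preserve linear independence, so the same state may be computed many times over. A similar overcounting is known from the excited bands of electrons.\cite{wu,balram}

Meyer, Liab\o tr\o\ and Viefers\cite{mlv} (MLV) found three sources of dependencies for two-species bosons: permutation of blocks, reflection, and generalised translation invariance. They combined these into an algorithm acting on the unprojected determinants. For up to 12 particles they verified that it reduces the compact states of lowest CF cyclotron energy to a basis. They also reported that it captures all dependencies within each higher sub-band. Bases were later proved for \emph{simple} states, which have at most one CF of each species in each $\Lambda$-level, by Liab\o tr\o\ and Meyer\cite{lm} for two species and by Skogvoll and Liab\o tr\o\cite{sl} for any number. For $N+M$ particles, simple states exist only at angular momenta $L\le NM$. The compact case was left open in Ref.~\onlinecite{sl}, and we know of no later treatment of it.

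In this paper we settle the lowest sub-band for any number of species and every $L$. Theorem~\ref{th:complete} shows that all its dependencies follow from generalised translation invariance, and gives the exact value of $L$ from which on there are none. Theorem~\ref{th:basis} gives a basis that can be read off from the occupation patterns, together with its size. Theorem~\ref{th:fail} shows that the MLV algorithm is not complete within higher sub-bands.

The proof separates two regimes. In the first, no determinant at the given $L$ lies below the lowest compact sub-band, and we can apply Haiman's operator theorem on diagonal harmonics.\cite{haiman} In the second, non-compact determinants may lie lower. There we prove independence directly by collecting the particles in clusters, a device familiar from the counting of parafermionic quantum Hall states.\cite{aks}

Section~\ref{sec:theory} fixes the setting. Section~\ref{sec:lowest} treats the lowest sub-band, with some combinatorial details deferred to appendices. Higher sub-bands and electrons are discussed in Secs.~\ref{sec:higher} and \ref{sec:fermi}, and Sec.~\ref{sec:concl} lists what remains open.

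\section{Multi-component rotating Bose gases}
\label{sec:theory}

Consider $r\ge1$ species with $N_1,\dots,N_r\geq 1$ particles, and put $A=\sum_\sigma N_\sigma$. For $r=2$ we call the species $Z$ and $W$ and their particle numbers $N$ and $M$. We omit Gaussian factors and write $J(z)=\prod_{i<j}(z_j-z_i)$ for the Jastrow factor of all $A$ particles.

A CF orbital in $\Lambda$-level $n$ with angular momentum $m$ is labelled $(a,n)$, where $a=m+n\ge0$. In a compact state it acts after direct projection as $z^a\p_z^n$.\cite{jainbook,mlv} We represent it by the commuting monomial $x^ay^n$. A \emph{determinant} is a product of Slater determinants of such monomials, one for each species. For any polynomial $f(x,y)$ let
\begin{equation}
\Psi_f=f(z,\p_z)\,J(z),
\end{equation}
with all derivatives placed to the right. A determinant has $x$-degree $D=\sum_ia_i$, cyclotron energy $K=\sum_in_i$ and angular momentum
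\begin{equation}
L=\tbinom A2+D-K .
\end{equation}
At fixed $L$, lowering $K$ is therefore the same as lowering $D$. The determinants of bidegree $(D,K)$ form a basis of the space $\mathcal S_{D,K}$ of polynomials of that bidegree which are antisymmetric within each species.

Let $k^\sigma_n$ be the number of particles of species $\sigma$ in level $n$. A determinant is \emph{left-justified} if these particles occupy the orbitals $a=0,\dots,k_n^\sigma-1$. It is compact, and we call it a \emph{candidate}, if in addition $k^\sigma_{n+1}\le k^\sigma_n+1$ for all $\sigma$ and $n$. A determinant is \emph{admissible} if the exponents $0,\dots,A-1$ occurring in $J$ can be distributed among the particles so that each exponent is at least the level of its particle. Inadmissible determinants project to zero and are discarded by inspection. A \emph{sub-band} is the set of admissible candidates with given $L$ and $K$. The \emph{lowest} sub-band at $L$ is the non-empty one of least $K$.

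Put $p_a=\sum_iy_i^a$. Since $\sum_i\p_{z_i}^aJ$ is antisymmetric and of lower degree than $J$, it vanishes. Hence
\begin{equation}
\Psi_{p_af}=0\qquad(a\ge1).
\label{gti}
\end{equation}
This is the generalised translation invariance of MLV. Multiplication by $p_a$ raises one particle by $a$ levels in all possible ways, and some of the resulting determinants are not compact. The MLV algorithm writes down these relations for all candidates at $(L+a,K-a)$, treats the non-compact terms as unknowns, and eliminates them.

\section{Linear dependencies in the lowest sub-band}
\label{sec:lowest}

\subsection{Shapes and columns}

Sorting the occupation numbers of a left-justified determinant in decreasing order gives a partition $\lambda^\sigma$ for each species. We call $\lambda=(\lambda^1,\dots,\lambda^r)$ its \emph{shape}, and the parts $\lambda^\sigma_0\ge\lambda_1^\sigma\ge\cdots$ its rows. With row $n$ placed in level $n$, a shape is itself an admissible candidate, with
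\begin{equation}
D(\lambda)=\sum_{\sigma,n}\tbinom{\lambda_n^\sigma}2,\qquad K(\lambda)=\sum_{\sigma,n}n\lambda_n^\sigma
\end{equation}
and angular momentum $L(\lambda)$. Any candidate of shape $\lambda$ has $D=D(\lambda)$ and \emph{excess}
\begin{equation}
d=K-K(\lambda)=L(\lambda)-L\ge0 .
\end{equation}

The \emph{steps} of a shape are the differences $\lambda^\sigma_n-\lambda^\sigma_{n+1}$ with $\lambda_n^\sigma>0$, including the final drop to zero. A shape is \emph{gentle} if all steps are $0$ or $1$, and \emph{steep} otherwise. It is \emph{open} if some species has a row of length one. For example, $(3,2,1,1)$ is gentle and open, while $(3,2,2)$ is neither.

Recall that $\mu$ dominates $\lambda$ if each partial sum of rows of $\mu$ is at least that of $\lambda$. Going up in this order strictly increases $D$ and decreases $K$. We will use the following fact.
\begin{quote}
($*$) A partition $\mu$ with at most one zero step dominates every gentle partition $\lambda$ of the same size.
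\end{quote}
Indeed, while $\mu_n>0$ the difference $\mu_n-\lambda_n$ increases at most once, and then by one. Once negative it therefore stays non-positive. Its total sum is zero, so its partial sums are non-negative.

Write $N_\sigma=\ell_\sigma(\ell_\sigma+1)/2+j_\sigma$ with $0\le j_\sigma\le\ell_\sigma$. Let $\lambda^*$ consist of the staircases $(\ell_\sigma,\dots,2,1)$, each with an extra row of length $j_\sigma$ inserted. Put $D^*=D(\lambda^*)$ and
\begin{equation}
L^*=L(\lambda^*)=\binom A2-\sum_\sigma j_\sigma(\ell_\sigma+1-j_\sigma).
\label{lstar}
\end{equation}
By ($*$), every gentle shape has $D(\lambda)\le D^*$ and $L(\lambda)\le L^*$.

It is also useful to read a determinant vertically. A \emph{column} is the set of levels in which a given species occupies an orbital with a given $a$. We label the non-empty columns of all species by $c$, write $S_c$ for the set and $\rho_c=|S_c|$ for its height, and let $c^+$ be the next column of the same species. Each column determines a partition $\nu^c$ through
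\begin{equation}
S_c=\{\nu^c_i+\rho_c-i:\ 1\le i\le\rho_c\}.
\label{nu}
\end{equation}
It is \emph{inert} if $\nu^c$ is empty, that is, if $S_c=\{0,\dots,\rho_c-1\}$. A determinant is left-justified exactly when the columns of each species are nested, $S_{c^+}\subset S_c$. The $\rho_c$ are then the column heights of its shape, and $d=\sum_c|\nu^c|$.

\subsection{Minimal cyclotron energy}

In the next two lemmas, $(L,D,K)$ are the quantum numbers of a lowest sub-band. Both are proved in Appendix~\ref{app:min} by moving single particles between rows.

\begin{lemma}\label{lem:open}
Every open shape $\mu$ with $D(\mu)<D$ has $L(\mu)<L$.
\end{lemma}

\begin{lemma}\label{lem:corner}
If $D\le D^*$, then no determinant, compact or not, has both $D'<D$ and $K'<K$.
\end{lemma}

Lemma~\ref{lem:corner} has two consequences for $D\le D^*$. First, every determinant of bidegree $(D,K')$ with $K'<K$ is left-justified, since otherwise we could lower some $a$. Second, every left-justified determinant of bidegree $(D,K')$ with $K'\le K$ is compact. For if $k_{n+1}\ge k_n+2$, moving a particle from level $n+1$ to level $n$ would lower both degrees.

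\subsection{Generalised translation invariance}

Let $\mathfrak m$ be the ideal generated by the sums $p_{b,a}=\sum_ix_i^by_i^a$ with $a+b\ge1$. Equip the polynomials with the pairing $\langle f,h\rangle=f(\p_x,\p_y)h|_{x=y=0}$. Haiman's operator theorem (Ref.~\onlinecite{haiman}, Theorem 4.2) states that the space $\mathfrak m^\perp$ of diagonal harmonics is the smallest space that contains $J(y)$ and is closed under all $\p_{y_i}$ and all
\begin{equation}
E_j^*=\sum_ix_i\p_{y_i}^j\qquad(j\ge1).
\end{equation}
The following consequence holds in every sub-band.

\begin{proposition}\label{prop:ideal}
Let $f\in\mathcal S_{D,K}$. If $\Psi_f$ is zero, or a combination of projected determinants of $x$-degree less than $D$, then $f\in\mathfrak m$.
\end{proposition}

\begin{proof}
Let $P_a=\sum_i\p_{z_i}^a$. Commuting it to the right and using (\ref{gti}) gives
\begin{equation}
P_a\Psi_f=\Psi_{T_af},\qquad T_a=\sum_i\left[(y_i+\p_{x_i})^a-y_i^a\right].
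\end{equation}
Here $T_a=aE_{a-1}$ plus terms that lower the $x$-degree by at least two, where $E_j=\sum_iy_i^j\p_{x_i}$ is the adjoint of $E_j^*$. A product of $D$ operators $P_a$ thus annihilates all states of $x$-degree less than $D$. Applied to $\Psi_f$ it gives a non-zero multiple of $g(\p_z)J$, where $g=E_{j_1}\cdots E_{j_D}f$ depends only on $y$ and the $j_i$ can be chosen freely. Hence $g(\p_z)J=0$, and for every multi-index $\alpha$,
\begin{equation}
\langle f,E_{j_1}^*\cdots E_{j_D}^*\p_y^\alpha J(y)\rangle=\langle g,\p_y^\alpha J(y)\rangle=0 .
\end{equation}
The operators $E_j^*$ and $\p_{y_i}$ commute. By Haiman's theorem, the polynomials paired with $f$ here therefore span the part of $\mathfrak m^\perp$ of $x$-degree $D$. So $f\in\mathfrak m$.
\end{proof}

\begin{proposition}\label{prop:gti}
Let the lowest sub-band have $D\le D^*$, and let $f$ be a combination of candidates, admissible or not, of its bidegree $(D,K)$. If $\Psi_f=0$, then
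\begin{equation}
f=\sum_{a=1}^Ap_af_a ,
\label{relation}
\end{equation}
where $f_a$ is a combination of candidates at $(L+a,K-a)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ideal}, $f=\sum p_{b,a}f_{b,a}$. After antisymmetrizing within each species and taking the part of bidegree $(D,K)$, we may assume $f_{b,a}\in\mathcal S_{D-b,K-a}$. By Lemma~\ref{lem:corner} this space is zero when both $a$ and $b$ are positive. Thus
\begin{equation}
f=\sum_{a\ge1}p_af_{0,a}+\sum_{b\ge1}p_{b,0}f_{b,0}.
\label{split}
\end{equation}
The ring $\mathbb C[x]$ is the direct sum of the ideal generated by the $p_{b,0}$ and its orthogonal complement, which consists of the polynomials annihilated by all $\sum_i\p_{x_i}^b$. Let $\Pi$ be the projection on the second summand. It preserves degrees and commutes with permutations and with multiplication by the $y_i$.

In a left-justified determinant, the coefficient of each $y$-monomial is a product of Vandermonde determinants in disjoint sets of $x$-variables. Such a product is annihilated by all $\sum_i\p_{x_i}^b$, so $\Pi f=f$. Applying $\Pi$ to (\ref{split}) therefore removes the second sum. Expressing the $p_a$ with $a>A$ through $p_1,\dots,p_A$ gives (\ref{relation}) with $f_a\in\mathcal S_{D,K-a}$. All determinants in these spaces are candidates, as noted after Lemma~\ref{lem:corner}.
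\end{proof}

\subsection{Clusters}

Lemma~\ref{lem:corner} says nothing when $D>D^*$, so we need a second method. Give each column of a candidate a point $u_c$, and define
\begin{equation}
B=\det\left[\tbinom jn\,u_c^{\,j-n}\right].
\label{birkhoff}
\end{equation}
The rows are labelled by the pairs $(c,n)$ with $n\in S_c$, and $j=0,\dots,A-1$. Row $(c,n)$ lists the $n$-th Taylor coefficients of the monomials $z^j$ at $u_c$. This is the determinant of a Birkhoff interpolation problem.\cite{birkhoff}

\begin{lemma}\label{lem:cluster}
A set of candidates is linearly independent after projection if, for each shape, the polynomials $B$ of the members having that shape are linearly independent.
\end{lemma}

\begin{proof}
A projected candidate is a sum over the assignments of levels to particles. Each term is $\pm V\prod_i\p_{z_i}^{n_i}J$, where $V$ is a product of Vandermonde determinants, one for each species and level. The terms are permutations of one another within the species.

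Given a relation, choose a shape $\lambda$ of least $D$ among those occurring in it. Divide the variables of each species into groups whose sizes are the column heights of $\lambda$, and set all variables in group $c$ equal to $u_c$. The factor $V$ vanishes unless the particles in each group have distinct levels. In that case any $i$ levels of species $\sigma$ hold at most
\begin{equation}
\sum_{c\text{ in }\sigma}\min(i,\rho_c)=\lambda_0^\sigma+\dots+\lambda_{i-1}^\sigma
\end{equation}
particles. The shape of a surviving candidate is thus dominated by $\lambda$ in every species, and by the choice of $\lambda$ it equals $\lambda$. Equality for $i=\rho_c$ then forces group $c$ to occupy exactly the levels $S_c$.

The surviving terms differ by permutations within the groups, so they are equal. In each of them $V$ becomes $\pm\prod(u_{c'}-u_c)^{\min(\rho_c,\rho_{c'})}$, with the product over pairs of columns of the same species. This factor depends only on $\lambda$. The other factor is a non-zero constant times $B$. We have obtained a non-trivial relation among the $B$ of shape $\lambda$.
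\end{proof}

Suppose that a shape has a step $s\ge2$. In a candidate the occupation rises by at most one from each level to the next. All rows before this step must therefore lie below all rows after it, and the $s$ columns that end at the step are inert. Let $t(\lambda)$ be the sum of all steps of size at least two. Then $t(\lambda)$ of the columns are inert in every candidate of shape $\lambda$.

\begin{lemma}\label{lem:indep}
The polynomials $B$ of the candidates with a given shape $\lambda$ and a given excess $d\le t(\lambda)$ are linearly independent.
\end{lemma}

\begin{proof}
Rename the points of the $t=t(\lambda)$ inert columns $v_1,\dots,v_t$ and their heights $\omega_1,\dots,\omega_t$. Let $c$ run over the other columns. Put $Q(z)=\prod_j(z-v_j)^{\omega_j}$. In (\ref{birkhoff}), replace the monomials $z^j$ with $j\ge\deg Q$ by $z^{j-\deg Q}Q(z)$. This leaves $B$ unchanged, and the inert rows vanish on the new polynomials. So $B$ is a confluent Vandermonde determinant in the $v_j$ times the determinant of the other rows applied to $Q,zQ,z^2Q,\dots$. Write
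\begin{equation}
\frac{Q(u_c+w)}{Q(u_c)}=\sum_i\eta_i^cw^i=\exp\sum_{a\ge1}\pi_{c,a}\frac{w^a}a,\qquad
\pi_{c,a}=-\sum_{j=1}^t\frac{\omega_j}{(v_j-u_c)^a},
\end{equation}
and give $\pi_{c,a}$ weight $a$. By the Leibniz rule and the Cauchy--Binet formula, the second determinant is
\begin{equation}
\prod_cQ(u_c)^{\rho_c}\sum_{S'}B(S')\prod_c\det\left[\eta^c_{n-i}\right]_{n\in S_c,\ i\in S'_c}.
\label{cb}
\end{equation}
Here $S'$ runs over all choices of sets with $|S'_c|=\rho_c$, and $B(S')$ is (\ref{birkhoff}) for these sets alone.

The term of highest weight has all $S'_c$ inert. Then $B(S')$ is a non-zero confluent Vandermonde determinant. By the Jacobi--Trudi formula,\cite{macdonald} the minors are the Schur functions $s_{\nu^c}$ with power sums $\pi_{c,a}$. Up to a non-zero factor common to all the candidates, $B$ is thus $\prod_cs_{\nu^c}$ plus terms of weight less than $d$, with coefficients in $\mathbb C(u)$. Distinct products of Schur functions are independent as formal polynomials in the $\pi_{c,a}$.

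It remains to show that the monomials in the $\pi_{c,a}$ with at most $t$ factors are independent over $\mathbb C(u)$ as functions of $v$. In a relation among them, let $m\le t$ be the largest number of factors, and apply $\p_{v_1}\cdots\p_{v_m}$. Each $\pi_{c,a}$ is a sum of functions of single $v_j$, so monomials with fewer than $m$ factors disappear. A monomial $\prod_{i=1}^m\pi_{c_i,a_i}$ becomes a non-zero multiple of
\begin{equation}
\sum_{\tau\in S_m}\prod_{i=1}^m(v_{\tau(i)}-u_{c_i})^{-a_i-1}.
\end{equation}
These are distinct symmetrized products of linearly independent functions, so they are independent.
\end{proof}

\begin{proposition}\label{prop:steep}
In a lowest sub-band, the polynomials $B$ of the candidates of any one steep shape are linearly independent.
\end{proposition}

\begin{proof}
Let the shape $\lambda$ have a step $s\ge2$ after row $n$. Moving a particle from row $n$ to row $n+1$ gives a shape with smaller $D$ and angular momentum $L(\lambda)-s$. If this shape is open, Lemma~\ref{lem:open} gives $d<s\le t(\lambda)$, and Lemma~\ref{lem:indep} applies.

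If some species has no row of length one, we choose its final step, and the new shape is open. Otherwise every species has such a row, and the move destroys at most one. So all choices fail only if $r=1$ and $\lambda=(\dots,t+1,1)$, where the displayed step $t$ is the only one larger than one. This case is treated in Appendix~\ref{app:exc}.
\end{proof}

\subsection{Combined results}

\begin{theorem}\label{th:complete}
Take any number of species, any particle numbers and any $L$. A combination $f$ of candidates in the lowest sub-band projects to zero if and only if it has the form (\ref{relation}). There are no such dependencies for $L\ge L^*$. If $A\ge3$, there is one at $L=L^*-1$.
\end{theorem}

\begin{proof}
Every $f$ of the form (\ref{relation}) projects to zero by (\ref{gti}). For $D\le D^*$ the converse is Proposition~\ref{prop:gti}. For $D>D^*$ all shapes are steep, so $f=0$ by Proposition~\ref{prop:steep} and Lemma~\ref{lem:cluster}. If $L\ge L^*$, a gentle shape can occur only with $d=0$. Lemma~\ref{lem:indep} covers it, and again there are no dependencies.

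For the last claim, $p_1$ times the candidate $\lambda^*$ is a sum with one term for each column, in which the top particle of that column is raised by one level. These terms are distinct candidates at $L^*-1$. They are admissible because $\lambda^*$ has at least two columns when $A\ge3$. Moreover $\lambda^*$ fills the orbitals in order of increasing $a+n$, so it minimizes $D+K$. A lower sub-band at $L^*-1$ would have $D+K\le D^*+K(\lambda^*)-1$, which is impossible.
\end{proof}

It follows that the MLV algorithm always produces a basis of the lowest sub-band. To see this, drop the inadmissible determinants from (\ref{relation}). This removes the term $a=A$, and also everything generated from an inadmissible candidate. What remains is a combination of the relations used by the algorithm, since its block-by-block relations add up to (\ref{gti}). Block permutation and reflection are not needed for completeness.

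For $N=3$ and $M=7$, Eq.~(\ref{lstar}) gives $L^*=45-3=42$. This is exactly where MLV observed the dependencies to end.

We next remove the elimination step. For $D=0$ the states are simple, and Refs.~\onlinecite{lm,sl} provide a basis. Assume therefore that $D>0$. Using (\ref{nu}), we denote a determinant with given column heights by the product $\prod_cs_{\nu^c}(c)$, and abbreviate $s_{(i)}=h_i$ and $s_{(1^i)}=e_i$. For a gentle shape with excess $d$, fix a column $c_0$ of greatest height among all species. Call a pair of columns $(c,c^+)$ \emph{critical} if
\begin{equation}
\rho_c-\rho_{c^+}+1=d .
\end{equation}
Let $\gamma$ be the number of critical pairs, and $\gamma'$ the number of columns that belong to one.

\begin{theorem}\label{th:basis}
Let the lowest sub-band have $D>0$. A basis for its projected states is obtained by selecting candidates as follows, for each shape $\lambda$ with $D(\lambda)=D$ and $d=L(\lambda)-L\ge0$.
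\begin{enumerate}
\item If $\lambda$ is steep, keep all admissible candidates.
\item If $\lambda$ is gentle and $\gamma=0$, keep those in which $c_0$ is inert.
\item If $\lambda$ is gentle, $\gamma>0$ and $d\ge3$, keep those in which $c_0$ is inert. For each critical pair with $c\ne c_0$, also keep
\[
Y_{c,i}=h_1(c_0)\,e_{d-1-i}(c)\,h_i(c^+),\qquad 0\le i<d .
\]
\item If $\lambda$ is gentle, $\gamma>0$ and $d=2$, keep all except the $h_2(c)$ with $c$ in no critical pair. If the critical pairs are disjoint, also omit $h_2(c)$ for the taller column of one of them.
\end{enumerate}
The number of basis states with gentle shape $\lambda$ is
\begin{equation}
[q^d]\,\frac{\prod_{i=1}^A(1-q^i)}{\prod_c\prod_{i=1}^{\rho_c}(1-q^i)}\ -\ \epsilon ,
\label{count}
\end{equation}
where $[q^d]$ extracts a coefficient. Here $\epsilon=\gamma$, except that $\epsilon=3\gamma-\gamma'-1$ if $d=2$ and two critical pairs share a column.
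\end{theorem}

\begin{proof}
Multiplication by $p_a$ preserves the column heights. By Theorem~\ref{th:complete}, the dependencies therefore split according to shape, and Proposition~\ref{prop:steep} gives rule 1.

Let $\lambda$ be gentle, so that $D\le D^*$. By the bialternant formula, the determinants with heights $\rho_c$ correspond to the Schur basis of the ring $\mathcal R$ of polynomials symmetric in the $y$-variables of each column. In this ring $p_a=\sum_cp_a(c)$. Let $I$ be the ideal generated by the $p_a$. The candidates correspond to the nested products of degree $d$, by the remark after Lemma~\ref{lem:corner}. By Proposition~\ref{prop:gti}, their projected states satisfy the same relations as their images in $\mathcal R/I$.

Starting from $\lambda$, move the top particle of column $c^+$ to the top of column $c$. The result has degrees $D-1$ and $K(\lambda)+\rho_c-\rho_{c^+}+1$. Lemma~\ref{lem:corner} gives
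\begin{equation}
d\le\rho_c-\rho_{c^+}+1\quad\text{for every pair }(c,c^+).
\label{dbound}
\end{equation}
Since $D>0$ there is at least one pair, so $d\le\rho_{c_0}$. Up to degree $\rho_{c_0}$, the symmetric polynomials of column $c_0$ are freely generated by its power sums, and the relations $p_a=0$ merely eliminate these. The products with $c_0$ inert thus form a basis of $\mathcal R/I$ in degree $d$. Their number is the first term of (\ref{count}).

The largest element of $S_{c^+}$ is $\rho_{c^+}-1+\nu_1^{c^+}$. The smallest level missing from $S_c$ is $\rho_c$ minus the number of parts of $\nu^c$. By (\ref{dbound}), the former can reach the latter only in the products
\begin{equation}
X_{c,i}=e_{d-i}(c)\,h_i(c^+),\qquad 0\le i\le d,\quad (c,c^+)\text{ critical}.
\label{nonnested}
\end{equation}
In these products the two levels coincide, so they are exactly the ones that are not nested. If $\gamma=0$ there are none, which proves rule 2. The columns of a gentle partition have distinct heights, so $\gamma>0$ implies $d\ge2$. Rules 3 and 4 and the value of $\epsilon$ are derived from (\ref{nonnested}) in Appendix~\ref{app:crit}.
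\end{proof}

Equation~(\ref{count}) extends the $q$-multinomial count of simple states,\cite{sl} with column heights in place of particle numbers. As an example, take $N=3$, $M=7$ and $L=41$, where $(D,K)=(5,9)$. The steep shape $((1,1,1),(3,2,2))$ has $d=0$ and gives one state. The gentle shape $((2,1),(3,2,1,1))$ has $d=1$ and five columns, so it has five candidates. Rule 2 discards the one in which the column of height four is displaced. The six candidates thus span five dimensions.

\section{Higher sub-bands}
\label{sec:higher}

Proposition~\ref{prop:ideal} and Lemmas~\ref{lem:cluster} and \ref{lem:indep} are not restricted to the lowest sub-band. For instance, all candidates with $d\le t(\lambda)$ at a given $L$ are jointly independent, even when they belong to different sub-bands. Theorem~\ref{th:complete}, however, does not extend.

\begin{theorem}\label{th:fail}
For $N=M=5$ and $L=5$, the second lowest sub-band contains a dependency that does not follow from block permutation, reflection of simple blocks and generalised translation invariance of blocks. Such a dependency within one sub-band also exists in the range $L>NM$, for $N=6$, $M=17$ and $L=115$.
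\end{theorem}

\begin{proof}
We first find a property shared by all the MLV relations. Keep $x$ independent of $z$, and define the \emph{lifted} state $\tilde\Psi_f=f(x,\p_z)J(z)$. Replace each factor $x_i^az_i^j/j!$ by a commuting symbol $m^{\sigma_i}_{a,j}$, where $\sigma_i$ is the species of particle $i$. This replacement is injective on polynomials symmetric within each species. Up to a constant depending only on the particle numbers, it turns a lifted determinant into
\begin{equation}
\det\left[m^{\sigma_i}_{a_i,\,j-n_i}\right]_{1\le i\le A,\ 0\le j<A},
\label{toeplitz}
\end{equation}
where symbols with negative second index are zero.

If exactly $s$ particles lie in the levels below $s$, this matrix is block triangular. Hence (\ref{toeplitz}) is a product over the blocks of MLV, each shifted to start at level zero. Block permutation reorders the factors. Reflection of a simple block is an identity between factors that contain no $x$. Generalised translation invariance of a block uses only $\sum_i\p_{z_i}^aJ=0$. Every relation found by the algorithm therefore holds for the lifted states as well.

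Now introduce the series $Z(w)=\sum_jm^Z_{0,j}w^j$ and $\hat Z(w)=\sum_jm^Z_{1,j}w^j$, and likewise $W$ and $\hat W$. Setting $x=z$ imposes $\hat Z=dZ/dw$ and $\hat W=dW/dw$. Define
\begin{equation}
\alpha_s=[w^{s-1}]\frac{\hat Z}Z,\qquad \beta_s=[w^{s-1}]\frac{\hat W}W,\qquad \delta_s=[w^{s-1}]\frac{d}{dw}\log\frac ZW .
\end{equation}
The block of $s$ particles of species $Z$ with occupations $(2,1^{s-2})$ has rows $\hat Z,Z,wZ,\dots,w^{s-2}Z$, taken modulo $w^s$. Dividing the rows by $Z$ shows that it equals $\pm Z(0)^s\alpha_s$. The same holds for $W$ and $\beta_s$.

Next take the simple state of $s+s$ particles with $W$ in the levels $0,\dots,s-1$ and $Z$ in the levels $s+i-1-\nu_i$, $1\le i\le s$, where $\nu$ is a partition of $s$. Dividing the rows by $W$ gives $\pm Z(0)^sW(0)^ss_\nu$. The complete symmetric functions defining $s_\nu$ are here the coefficients of $Z/W$, normalized to constant term one. The corresponding $s$-th power sum is $\delta_s$, so $\delta_s=\sum_{i=0}^{s-1}(-1)^is_{(s-i,1^i)}$. It follows that
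\begin{equation}
Z(0)^5W(0)^5\left[(\alpha_2-\beta_2)\,\delta_3-(\alpha_3-\beta_3)\,\delta_2\right]
\label{counter}
\end{equation}
is the lift of a combination of ten admissible candidates with $N=M=5$. Each starts with an $\alpha$ or $\beta$ block, continues with a simple state, and ends with single-particle blocks. All have $L=5$ and $D=1$, whereas the lowest sub-band has $D=0$.

At $x=z$ we have $\alpha_s-\beta_s=\delta_s$, so (\ref{counter}) vanishes and we have a dependency. The lifted expression does not vanish, because $\delta_2\ne0$ and only $\alpha_3$ contains $m^Z_{1,2}$. The algorithm therefore cannot find this dependency.

For the second claim, put three more blocks in front of each term. The first has eleven $W$ particles in level zero and contributes $110$ to $L$. The others are a single $Z$ and a single $W$, ordered so that the last has the species of the $\alpha$ or $\beta$ block that follows. All terms are then compact and have the same $K$. After adjusting signs, (\ref{counter}) is multiplied by a non-zero polynomial, and the same argument applies.
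\end{proof}

The mechanism is easy to see. Each identity $\alpha_s-\beta_s=\delta_s$ connects two different sub-bands, and (\ref{counter}) combines two such identities into a relation within one sub-band. Dependencies between sub-bands thus create dependencies within them.

\section{Electronic CF states}
\label{sec:fermi}

MLV suggested forming electronic states by leaving part of the Jastrow factor outside the projection. Multiplication by a power of $J$ is injective. All our results therefore hold for the states $J^{2p-1}\Psi_f$, with $L$ shifted by $(2p-1)\binom A2$. They do not cover direct projection of the full factor $J^{2p}$, for which (\ref{gti}) fails in general when $a>1$.

\section{Discussion and outlook}
\label{sec:concl}

We have determined all linear dependencies in the lowest sub-band of compact bosonic CF states. They occur only for gentle shapes, hence only below $L^*$, and they all come from generalised translation invariance. Theorem~\ref{th:basis} selects a basis without projection or elimination.

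We have not classified all dependencies in higher sub-bands. Proposition~\ref{prop:ideal} gives a necessary condition for them, and Theorem~\ref{th:fail} shows that the MLV relations must be supplemented even within a single sub-band. Direct projection of electronic states also needs a new idea, since both of our methods use the fact that $J$ is a single determinant.

\appendix

\section{Proofs of Lemmas \ref{lem:open} and \ref{lem:corner}}
\label{app:min}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Suppose the lemma fails. Choose a counterexample $\mu$ with least $D(\mu)$, and put $d=L(\mu)-L\ge0$. We try to raise particles in rows of length one by a total of $d$ levels, keeping the candidate admissible. If this succeeds we obtain a lower sub-band at $L$, a contradiction.

Suppose first that $D(\mu)=0$. Species $\sigma$ may then be placed in any distinct levels below $N_1+\dots+N_\sigma$. This achieves every total from $0$ to $\sum_{\tau<\sigma}N_\tau N_\sigma=L(\mu)$. Admissibility implies $L\ge0$, so $d$ is in this range.

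In general, consider a species with $\ell$ rows, of which $b$ have length one. These $b$ particles may be placed in any distinct levels from $\ell-b$ to $A-1$. The result is compact. It is also admissible: give them the $b$ highest exponents, and use the other exponents for the remaining particles, which form a shape. Every total from $0$ to $b(A-\ell)$ is achieved in this way.

Now let $D(\mu)>0$. Choose a species with a row of length at least two. Let $s$ be the length of its last such row, and $b\ge0$ its number of rows of length one. Moving a particle from that row to a new final row gives an open shape with smaller $D$ and angular momentum $L(\mu)-s-b$. By the choice of $\mu$,
\begin{equation}
d\le s+b-1 .
\end{equation}
If $b=0$, another species has a row of length one, and for that species $A-\ell\ge s$, which suffices. If $b\ge1$ and $A-\ell\ge s$, then $b(A-\ell)\ge bs\ge s+b-1$, which again suffices.

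The remaining case is $r=1$ and $\mu=(s,1^b)$, where the available total is $b(s-1)$. This suffices if $b\ge2$ and $s\ge3$. If $b=1$, the only shape with larger $D$ is $(A)$. Its only admissible candidate has $L=A(A-1)>L(\mu)$, contrary to assumption. If $s=2$, then $L(\mu)=A$ and only $d=A-1$ is out of reach, which means $L=1$. But for an admissible one-species candidate, the two terms in $L=D+[\binom A2-K]$ are non-negative and vanish together. So $L=1$ does not occur.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Suppose such a determinant exists. Left-justifying and sorting it gives a shape with $D(\mu)<D$ and $K(\mu)<K$. Among all shapes with $D(\mu)<D$, choose one with least $K(\mu)$, and choose it open if possible.

Since $D(\mu)<D^*$, some species has $D(\mu^\sigma)<D(\lambda^{*\sigma})$. By ($*$), $\mu^\sigma$ has at least two zero steps. It therefore has two equal rows of length at least two, or three rows of length one. Take a maximal run of such rows, and move a particle from its last row to its first. This move raises $D$ by one, lowers $K$, and keeps an open shape open.

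By the choice of $\mu$, we must have $D(\mu)=D-1$. Hence $L(\mu)\ge L$, and Lemma~\ref{lem:open} shows that $\mu$ is not open. Move a particle from the last row of $\mu^\sigma$ to a new row. This makes the shape open, lowers $D$, and raises $K$ by one. The first move is still available in species $\sigma$. Applying it gives an open shape with $x$-degree at most $D-1$ and energy at most $K(\mu)$, contrary to the choice of $\mu$.
\end{proof}

\section{The remaining steep shapes}
\label{app:exc}

Let $r=1$ and $\lambda=(\dots,t+1,1)$, where $t\ge2$ and all other steps are at most one. The open shape $(\dots,t,1,1)$ has smaller $D$ and angular momentum $L(\lambda)-t-2$. Lemma~\ref{lem:open} gives $d\le t+1$. By Lemma~\ref{lem:indep} we may assume $d=t+1$.

The shape $(\dots,t,2)$ then has smaller $D$ and angular momentum $L+1$. If two of its adjacent rows differed by exactly one, exchanging them would give an admissible candidate in a lower sub-band at $L$. So there are no such rows, and
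\begin{equation}
\lambda=\big((t+2)^j,\,t+1,\,1\big)\quad\text{for some }j\ge0 .
\end{equation}
The first column has height $\ell=j+2$. It is followed by $t$ inert columns and, if $j>0$, by one more column. Nesting forces $\nu=(i)$ in the first column and $\nu=(1^{d-i})$ in the additional one. A candidate is thus determined by $i$.

Expand (\ref{birkhoff}) along the rows of the first column, whose point is $u_1$. The highest possible power of $u_1$ comes from the exponents $A-\ell,\dots,A-1$, and the corresponding term is
\begin{equation}
\pm\binom{A-\ell}{i}\,u_1^{\,\ell(A-\ell)-i}\,B',
\end{equation}
where $B'$ is the determinant of the other columns. Admissibility gives $i\le A-\ell$, so the binomial coefficient is non-zero.

If $j=0$, then $B'$ is a confluent Vandermonde determinant. If $j>0$, only one column $c$ enters (\ref{cb}) for $B'$, and only the inert $S'_c$ contributes. Then $B'$ is a non-zero factor times $s_{(1^{d-i})}$, which up to sign is the coefficient of $w^{d-i}$ in $Q(u_c)/Q(u_c+w)$. This is non-zero. The polynomials $B$ therefore have distinct degrees in $u_1$, and are independent.

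\section{Critical pairs}
\label{app:crit}

We complete the proof of Theorem~\ref{th:basis}. Let $\mathcal N$ be the dimension of $\mathcal R/I$ in degree $d$.

\emph{The case $d\ge3$.} For each critical pair, define a linear functional that equals $(-1)^i$ on $X_{c,i}$ and zero on all other Schur products. Under the Hall inner product,\cite{macdonald} it is represented by
\begin{equation}
\sum_i(-1)^ie_{d-i}(c)\,h_i(c^+)=[w^d]\exp\sum_{a\ge1}\frac{(-w)^a}a\left[p_a(c^+)-p_a(c)\right].
\end{equation}
This is annihilated by $a\sum_{c'}\p/\p p_a(c')$, the adjoint of multiplication by $p_a$. The functional therefore vanishes on $I$ as well as on all candidates. The $\gamma$ functionals are independent, so the candidates span at most $\mathcal N-\gamma$ dimensions.

Since $d\ge3$, a partition of $d-1$ cannot be both a single row and a single column. This shows that the $Y_{c,i}$ are not among the products (\ref{nonnested}), so they are candidates. Modulo $I$ we have $h_1(c_0)=-\sum_{c'\ne c_0}h_1(c')$. Pieri's rule and the same observation give
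\begin{equation}
Y_{c,i}\equiv-X_{c,i}-X_{c,i+1}+(\text{candidates with $c_0$ inert}).
\end{equation}
All products on the right belong to our basis of $\mathcal R/I$, so the states selected by rule 3 are independent.

To count them, start from the $\mathcal N$ products with $c_0$ inert. A critical pair with $c\ne c_0$ removes $d+1$ non-nested products and adds $d$ candidates. A critical pair with $c=c_0$ removes only $X_{c_0,d}$. The total is $\mathcal N-\gamma$, so the selected states also span.

\emph{The case $d=2$.} The elements of $I$ of degree two are
\begin{equation}
p_1\sum_c\xi_ch_1(c)+\zeta p_2 ,
\end{equation}
with independent parameters $\xi_c$ and $\zeta$. For a critical pair, the coefficients of $e_2(c)$, $h_1(c)h_1(c^+)$ and $h_2(c^+)$ are $\xi_c-\zeta$, $\xi_c+\xi_{c^+}$ and $\xi_{c^+}+\zeta$. The element involves only candidates exactly when $\xi_c=\zeta=-\xi_{c^+}$ for every critical pair.

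Each column $c$ in no critical pair thus gives a relation $p_1h_1(c)$, whose only term of the form $h_2$ is $h_2(c)$. If two critical pairs share a column, then $\zeta=0$ and there are no further relations. If they are disjoint, there is exactly one more. We may take it to have $\zeta=1$, with $\xi_c=1$ on the taller column of each critical pair and $\xi_c=-1$ elsewhere. It contains $h_2(c)$ for these taller columns and for no others. Solving the relations for the indicated $h_2(c)$ proves rule 4.

Let $C$ be the number of columns. The degree-two part of $I$ has dimension $C+1$, so there are $\mathcal N+C+1-3\gamma$ candidates. The number of relations is $C-\gamma'$ if two critical pairs overlap, and $C-2\gamma+1$ otherwise. Subtracting gives (\ref{count}).

\begin{thebibliography}{99}
\bibitem{laughlin} R. B. Laughlin, Phys. Rev. Lett. \textbf{50}, 1395 (1983).
\bibitem{jainbook} J. K. Jain, \emph{Composite Fermions} (Cambridge University Press, 2007).
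\bibitem{review} S. Viefers, J. Phys.: Condens. Matter \textbf{20}, 123202 (2008).
\bibitem{msv} M. L. Meyer, G. J. Sreejith, and S. Viefers, Phys. Rev. A \textbf{89}, 043625 (2014).
\bibitem{jk} J. K. Jain and T. Kawamura, Europhys. Lett. \textbf{29}, 321 (1995).
\bibitem{wu} X. G. Wu and J. K. Jain, Phys. Rev. B \textbf{51}, 1752 (1995).
\bibitem{balram} A. C. Balram, A. W\'ojs, and J. K. Jain, Phys. Rev. B \textbf{88}, 205312 (2013).
\bibitem{mlv} M. L. Meyer, O. Liab\o tr\o, and S. Viefers, J. Phys. A \textbf{49}, 395201 (2016); arXiv:1507.04099.
\bibitem{lm} O. Liab\o tr\o\ and M. L. Meyer, Phys. Rev. A \textbf{95}, 033633 (2017); arXiv:1701.04278.
\bibitem{sl} V. Skogvoll and O. Liab\o tr\o, \emph{Composite fermion basis for M-component Bose gases}, arXiv:1704.01772.
\bibitem{haiman} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149}, 371 (2002).
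\bibitem{aks} E. Ardonne, R. Kedem, and M. Stone, \emph{Filling the Bose sea: symmetric quantum Hall edge states and affine characters}, arXiv:cond-mat/0409369. The method goes back to B. Feigin and A. Stoyanovsky.
\bibitem{birkhoff} G. G. Lorentz, K. Jetter, and S. D. Riemenschneider, \emph{Birkhoff Interpolation} (Addison-Wesley, 1983).
\bibitem{macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995), Chap. I.
\end{thebibliography}

\end{document}
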